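\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}_B}
\newcommand{\ldim}{\underline{\dim}_B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Dimension approximation with arbitrary spectrum]{Dimension approximation for hyperbolic measures with arbitrary Lyapunov spectrum}
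\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy for a $C^{1+\alpha}$ diffeomorphism. When $\mu$ has only two Lyapunov exponents, Cao, Wang and Zhao approximated its dimension by the Hausdorff and box dimensions of horseshoes. We treat an arbitrary spectrum. Every $t\in(0,\dim\mu)$ is exactly the Hausdorff, lower box, upper box and quasi-Assouad dimension of one hyperbolic Cantor set, which lies in a horseshoe arbitrarily close to $\mu$. For $C^1$ diffeomorphisms with dominated Oseledets splitting, the Hausdorff and box dimensions can be prescribed up to an arbitrarily small error. These sets need not be locally maximal, and an example shows that this cannot be required.
\end{abstract}

\maketitle

\section{Introduction}

By Katok's theorem \cite{Ka,KM}, an ergodic hyperbolic measure $\mu$ of positive entropy for a $C^{1+\alpha}$ diffeomorphism is a limit of horseshoes, both in entropy and in the weak-$*$ sense. Avila, Crovisier and Wilkinson \cite{ACW} showed that the horseshoes can be given a dominated splitting whose growth rates approach the Lyapunov exponents of $\mu$. Cao, Pesin and Zhao \cite{CPZ} did the same for repellers.

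One would like to add the dimension to these quantities. Mendoza \cite{Me} approximated the unstable dimension of SRB measures on surfaces. Wang, Qu and Cao \cite{WQC} extended this to higher dimension, and approximated the Hausdorff dimension of an SRB measure with one-dimensional stable direction. Cao, Wang and Zhao \cite[Theorems B and C]{CWZ} dropped the SRB property and treated the Hausdorff, lower box and upper box dimensions together. They assume that $\mu$ has only two exponents, and that the diffeomorphism is $C^{1+\alpha}$, or $C^1$ with dominated Oseledets splitting. For average conformal systems, Dong, Hou and Tian \cite{DHT} found ergodic measures of intermediate Hausdorff dimensions.

In all these cases the dimension of a measure is determined by its entropy and exponents. In general it also depends on the partial entropies along strong invariant manifolds \cite{LY,BPS,To}. Liao, Tao, Tong and Yang \cite{LTTY} proved that these are upper semicontinuous when the exponents converge; for affine iterated function systems, see Feng's semicontinuity theorem \cite{Fe}. This bounds the dimension of approximating horseshoes from below. The standard upper bound is the Lyapunov dimension. Li, Pan, Tong and Xu \cite{LPTX} show that the corresponding bound is attained for generic surface repellers, but for a given map it can be too large.

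In this paper we remove the assumption on the spectrum. We construct hyperbolic sets near $\mu$ whose Hausdorff and box dimensions coincide and take any prescribed value in $(0,\dim\mu)$. In exchange we give up local maximality, and we show that this is necessary. The main difficulty is the upper box dimension, which depends on all points at all scales. We take a measure of almost least entropy among those of dimension greater than $t$, and prove that the words responsible for an excess of box dimension near it are exponentially rare. Otherwise, concatenating such words of a single length would produce a measure of smaller entropy whose dimension still exceeds $t$. The rare words can then be forbidden at all scales simultaneously, and the procedure can be iterated.

Section \ref{s2} collects definitions and standard tools. The results are stated in Section \ref{s3} and proved in Section \ref{s4}.

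\section{Definitions and preliminaries}\label{s2}

\subsection{Dimensions of sets and measures}
Let $M$ be a closed Riemannian manifold of dimension $d$. We embed it in a Euclidean space and use the Euclidean distance. Let $\cN(Z,r)$ be the least number of balls of radius $r$ that cover $Z$. Besides $\dim_H$, $\ldim$ and $\udim$ we use the quasi-Assouad dimension $\dim_{qA}Z$ of \cite{LX}. It is the infimum of the numbers $s$ such that, for every $\eps>0$, there is $C$ with
\begin{equation}\label{qA}
\cN(Z\cap B(x,R),r)\le C r^{-\eps}(R/r)^s\qquad(x\in M,\ 0<r\le R\le1).
\end{equation}
One has $\dim_HZ\le\ldim Z\le\udim Z\le\dim_{qA}Z$.

If $\nu$ is ergodic for a diffeomorphism, then $\liminf_{r\to0}\log\nu(B(x,r))/\log r$ is almost everywhere constant. The constant is the Hausdorff dimension of $\nu$, which we denote by $\dim\nu$.

\subsection{Hyperbolic measures and horseshoes}
Throughout, $f$ is a diffeomorphism of $M$, and $\mu$ is an ergodic measure with $h_\mu(f)>0$ and Lyapunov exponents
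\[
\lambda_1>\dots>\lambda_u>0>\lambda_{u+1}>\dots>\lambda_\ell
\]
of multiplicities $d_1,\dots,d_\ell$. We work under one of two hypotheses.
\begin{enumerate}
\item[(H1)] $f$ is $C^{1+\alpha}$.
\item[(H2)] $f$ is $C^1$, and the Oseledets splitting extends to a dominated splitting $E_1\oplus\dots\oplus E_\ell$ over $\supp\mu$.
\end{enumerate}
In both cases $\dim\mu$ also equals the lower and upper box dimensions of $\mu$, by \cite{BPS} and \cite{To} respectively. Our main proofs do not use this fact. Adding the Lyapunov dimensions of \cite{CWZ} for the unstable and the stable exponents gives
\[
\dim_L\mu=\min_{p\le u}\Big\{\frac{h_\mu(f)}{\lambda_p}+\sum_{p<i\le u}d_i\Big(1-\frac{\lambda_i}{\lambda_p}\Big)\Big\}
+\min_{p>u}\Big\{\frac{h_\mu(f)}{|\lambda_p|}+\sum_{u<i<p}d_i\Big(1-\frac{\lambda_i}{\lambda_p}\Big)\Big\}.
\]

A \emph{horseshoe} is an infinite, transitive, totally disconnected, locally maximal hyperbolic set. Fix a metric with convex balls for the weak-$*$ topology. A compact invariant set $\Lambda$ is \emph{$\eps$-close to $\mu$} if it is within $\eps$ of $\supp\mu$ in the Hausdorff distance, all its invariant measures are within $\eps$ of $\mu$, and it has a dominated splitting $E_1\oplus\dots\oplus E_\ell$ with $\dim E_i=d_i$ and
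\[
C^{-1}e^{n(\lambda_i-\eps)}\|v\|\le\|Df^nv\|\le Ce^{n(\lambda_i+\eps)}\|v\|\qquad(v\in E_i,\ n\ge0).
\]

On $\R^d=\bigoplus_i\R^{d_i}$ we use the maximum $|v|$ of the Euclidean norms of the blocks $v_i$. Under (H1) we use Pesin charts \cite[Theorem S.3.1]{KM}. For each $\eta'>0$ there are, almost everywhere, measurable radii $q(x)\in(0,1]$ and uniformly bounded linear isomorphisms $C_x:\R^d\to T_xM$ with the following properties. First, $|\log q(fx)-\log q(x)|\le\eta'$. Second, in the charts $\exp_x\circ C_x$ the derivative of $f$ at $0$ is block diagonal, with the singular values of block $i$ in $[e^{\lambda_i-\eta'},e^{\lambda_i+\eta'}]$. Third, the derivative stays within $\eta'$ of its value at $0$ on $B(0,q(x))$.

We also use the Brin--Katok theorem \cite{BK}: for $\eta>0$ and all small $\rho$, the Bowen balls satisfy $\mu(B_n(x,\rho))\le e^{-n(h_\mu(f)-\eta)}$ for all large $n$, on a set of points $x$ of positive measure.

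\subsection{Symbolic dynamics}
On a full shift $(\cA^\Z,\sigma)$, let $\cP_I$ be the partition by the coordinates in $I\subset\Z$, and let $h_\sigma$ denote entropy. A function is \emph{local} if it depends on finitely many coordinates. We write $S_j^ka=\sum_{j\le m<k}a\circ\sigma^m$. For finite alphabets, the Shannon--McMillan--Breiman theorem holds almost everywhere along increasing sequences of intervals \cite{OW}.

The next lemma is a standard counting argument; compare \cite{Pa,Ro}. Here and below, $P$ is the uniform probability on blocks of a given length, and a block is \emph{allowed} if it contains no forbidden block.

\begin{lemma}\label{avoid}
Let $\cW$ be finite, and let $F_k\subset\cW^k$, $k\ge2$, be sets of forbidden blocks with $\sum_k2^kP(F_k)\le1$. Then the subshift that they define has entropy at least $\log|\cW|-\log2$.
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that a $j$-block is allowed. By induction,
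\[
p_j-p_{j+1}\le\sum_{k\le j+1}p_{j+1-k}P(F_k)\le p_j\sum_k2^{k-1}P(F_k)\le p_j/2 .
\]
So $p_j\ge2^{-j}$. The entropy is the growth rate of the number of allowed blocks.
\end{proof}

\section{Statements of main results}\label{s3}

\subsection{Approximation by hyperbolic sets}

\begin{maintheorem}\label{A}
Assume {\rm(H1)}. For every $t\in(0,\dim\mu)$ and $\eps>0$ there are a horseshoe $\Lambda$ that is $\eps$-close to $\mu$ and a compact invariant set $K\subset\Lambda$ such that
\[
\dim_HK=\ldim K=\udim K=\dim_{qA}K=t .
\]
Moreover, $f|_K$ is minimal and uniquely ergodic, and its invariant measure has dimension $t$.
\end{maintheorem}

Letting $t\to\dim\mu$ approximates the Hausdorff and box dimensions of $\mu$ by those of the same hyperbolic sets, whatever the spectrum. The value $t=\dim\mu$ cannot be included. For a hyperbolic automorphism of $\mathbb T^2$, area has dimension $2$, while every proper compact invariant set has smaller entropy and hence smaller dimension.

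\begin{maintheorem}\label{B}
Assume {\rm(H2)}. For every $t\in(0,\dim\mu]$ and $\eps>0$ there are a horseshoe $\Lambda$ that is $\eps$-close to $\mu$ and a transitive compact invariant set $K\subset\Lambda$ such that
\[
t-\eps<\dim_HK\le\udim K<t+\eps .
\]
\end{maintheorem}

We do not prove exact equality under (H2). Neither theorem asserts that the entropy of $K$ is close to $h_\mu(f)$.

\subsection{Locally maximal sets}
The first stage of the construction gives the following.

\begin{maintheorem}\label{C}
Assume {\rm(H1)} or {\rm(H2)}. For every $\eps>0$ there is a horseshoe $\Lambda$, $\eps$-close to $\mu$, such that $|h_{\rm top}(f|_\Lambda)-h_\mu(f)|<\eps$ and
\[
\dim\mu-\eps<\dim_H\Lambda\le\udim\Lambda<\dim_L\mu+\eps .
\]
\end{maintheorem}

So horseshoes suffice whenever $\dim\mu=\dim_L\mu$. This covers measures with two exponents, which is \cite[Theorems B and C]{CWZ}. Under (H1) it also covers SRB measures with one negative exponent and absolutely continuous measures. The lower bound can also be derived from \cite{LTTY} and the dimension formulas of \cite{LY,BPS,To}, and we do not claim it as new.

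In general, the set $K$ in Theorems \ref{A} and \ref{B} cannot be required to be a horseshoe.

\begin{proposition}\label{D}
There are a $C^\infty$ diffeomorphism of $S^2\times S^1$, a horseshoe $\Lambda$ with measure of maximal entropy $\mu$, and $c>0$, such that every horseshoe $\Lambda'\subset\Lambda$ with $\dim_H\Lambda'>\dim\mu-c$ has $\ldim\Lambda'>\dim\mu+c$.
\end{proposition}

By local maximality, this applies to every horseshoe close enough to $\mu$.

\section{Proofs}\label{s4}

The constant $C_0$ and the constants in $O(\eta)$ and $O(\gamma)$ depend only on $f$ and $\mu$. Constants called $C$ may also depend on the coding or subshift in use, but not on the scale. Both may change from line to line.

\subsection{From one scale to all scales}\label{s41}
Let $\cA$ be finite or countable. A \emph{coding} is a continuous map $\pi:\cA^\Z\to M$ with $\pi\sigma\omega=f^{R(\omega_0)}\pi\omega$, for some $R:\cA\to\mathbb N$. An ergodic measure $\nu$ with $\int R\,d\nu<\infty$ determines an ergodic $f$-invariant measure $\bar\nu$ with $\pi_*\nu\le C\bar\nu$. We put $\dim\nu=\dim\bar\nu$. For a pair $\omega,\omega'$, let $\Delta_k=|\pi\sigma^k\omega-\pi\sigma^k\omega'|$.

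Local functions $a_i^\pm$, $1\le i\le\ell$, are called \emph{rates} for $\pi$ if two conditions hold. First, for some $\theta>0$,
\begin{equation}\label{order}
a_i^-\le a_i^+,\qquad a_{i+1}^++\theta\le a_i^-,\qquad a_u^-\ge\theta,\qquad a_{u+1}^+\le-\theta .
\end{equation}
Second, there is $C_\pi$ such that, whenever $\omega$ and $\omega'$ agree on an interval $I$, some non-increasing sequence of indices $(i_k)_{k\in I}$ satisfies
\begin{equation}\label{rates}
C_\pi^{-1}e^{S_j^ka^-_{i_j}(\omega)}\Delta_j\le\Delta_k\le C_\pi e^{S_j^ka^+_{i_k}(\omega)}\Delta_j\qquad(j\le k\text{ in }I).
\end{equation}
These conditions are symmetric under time reversal, with $-a^{\mp}_{\ell+1-i}\circ\sigma^{-1}$ as the new rates.

Fix $\eta\in(0,1/10)$ and numbers $\chi_1>\dots>\chi_u>0>\chi_{u+1}>\dots>\chi_\ell$. An ergodic measure $\nu$ is \emph{pinched} if $H_\nu(\cP_{\{0\}})<\infty$, the function $R$ and the rates are integrable, and $|\int a_i^\pm d\nu-\chi_i|<\eta|\chi_i|$ for all $i$.

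For $N\in\mathbb N$, put $t_0=0$ and $t_i=\lceil(1+2\eta)N/\chi_i\rceil$ for $1\le i\le u$. Put
\[
I_N=\big[-\lceil(1+2\eta)N/|\chi_{u+1}|\rceil,\ t_u\big],\qquad
\tau=(1+2\eta)\big(\chi_u^{-1}+|\chi_{u+1}|^{-1}\big),
\]
so that $|I_N|=\tau N+O(1)$. An \emph{$N$-cell} is a cube of the grid of side $e^{-N}$, and $\cZ_N$ is the preimage of this grid under $\pi$.

Call $\omega$ \emph{exceptional} at scale $N$ if $S_0^{t_i}a_i^-(\omega)<N$ for some $1\le i\le u$, or if the analogous inequality holds in reversed time. For pinched $\nu$, the measure $p_N(\nu)$ of the exceptional points tends to $0$. If $\omega$ is not exceptional, then
\begin{equation}\label{diam}
\operatorname{diam}\pi\big(\cP_{I_N}(\omega)\big)\le Ce^{-N}.
\end{equation}
To see this, apply \eqref{rates} forwards if $i_0\le u$ and backwards if $i_0>u$.

We define relations $\sim_0,\dots,\sim_u$. Each requires that $\omega$ and $\omega'$ agree on $(-\infty,0]$. For $\sim_u$ nothing more is required. For $\sim_0$ we require $\Delta_0=0$. For $0<i<u$ we require
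\begin{equation}\label{strong}
\Delta_{-j}\le C_\pi e^{-S_{-j}^0a_i^-(\omega)}\Delta_0\quad\text{for all }j\ge0 .
\end{equation}
Condition \eqref{strong} is equivalent to $\sup_j\Delta_{-j}e^{S^0_{-j}a_i^-(\omega)}<\infty$. Indeed, both hold if $\Delta_0=0$ or if all indices in \eqref{rates} are at most $i$. Otherwise all early indices exceed $i$, and both fail by \eqref{order}.

Hence each $\sim_i$ is a closed equivalence relation. Its partition $\xi_i$ is measurable, since the saturations of cylinders are analytic and separate the classes. Also $\sigma^{-1}\xi_i=\xi_i\vee\cP_{\{1\}}$. Put $h_i(\nu)=H_\nu(\cP_{\{1\}}|\xi_i)$, so that $h_i(\nu)\le h_u(\nu)=h_\sigma(\nu)$. With $\chi_0^{-1}=0$, let
\[
\Theta^+(\nu)=\sum_{i=0}^{u-1}\big(\chi_{i+1}^{-1}-\chi_i^{-1}\big)h_i(\nu).
\]
Define $\Theta^-$ in the same way in reversed time, and let $\Theta=\Theta^++\Theta^-\ge0$. The $h_i$ are symbolic versions of the partial entropies of \cite{LY}.

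\begin{lemma}\label{upper}
For every pinched $\nu$ and every $N$,
\begin{equation}\label{onescale}
H_\nu(\cP_{I_N}|\cZ_N)\ge N\Theta(\nu)-C\big(1+h_\sigma(\nu)+Np_N(\nu)\big),
\end{equation}
with $C$ independent of $\nu$ and $N$. Moreover, $\dim\nu\le\tau h_\sigma(\nu)-\Theta(\nu)$.
\end{lemma}

\begin{proof}
Let $i<u$. By \eqref{strong}, the atom of $\sigma^{-t_i}\xi_i$ through a non-exceptional point meets boundedly many atoms of $\cZ_N$. Since $\log|\cZ_N|\le CN$, we get $H(\cZ_N|\sigma^{-t_i}\xi_i)\le C(1+Np_N)$. Therefore
\begin{align*}
H\big(\cP_{(t_i,t_{i+1}]}\,\big|\,\cP_{(-\infty,t_i]}\vee\cZ_N\big)
&\ge H\big(\cP_{(t_i,t_{i+1}]}\,\big|\,\sigma^{-t_i}\xi_i\big)-H(\cZ_N|\sigma^{-t_i}\xi_i)\\
&\ge(t_{i+1}-t_i)h_i(\nu)-C(1+Np_N).
\end{align*}
Sum over $i$, and repeat in reversed time. This gives \eqref{onescale}, because
\[
H(\cP_{I_N}|\cZ_N)\ge H\big(\cP_{[1,t_u]}\big|\cP_{(-\infty,0]}\vee\cZ_N\big)+H\big(\cP_{I_N\cap(-\infty,-1]}\big|\cP_{[0,\infty)}\vee\cZ_N\big).
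\]

By Fatou's lemma, $\dim\nu\le\liminf H(\cZ_N)/N$. Now
\[
H(\cZ_N)=H(\cP_{I_N})+H(\cZ_N|\cP_{I_N})-H(\cP_{I_N}|\cZ_N),
\]
and the middle term is $o(N)$ by \eqref{diam}. The last assertion follows.
\end{proof}

For a compact subshift $Y$, let $\beta_N(Y)$ be the largest number of atoms of $\cP_{I_N}$ that meet $Y\cap\pi^{-1}B$, over all balls $B$ of radius $e^{-N}$. Put $\beta(Y)=\limsup\frac1N\log\beta_N(Y)$. The Shannon--McMillan--Breiman theorem and the mass distribution principle give
\begin{equation}\label{mass}
\dim\nu'\ge\tau h_\sigma(\nu')-\beta(Y)\quad\text{for every ergodic $\nu'$ on $Y$}.
\end{equation}

\begin{lemma}\label{lower}
Let $\nu$ be pinched. There are $\delta>0$ and a finite set $\Phi$ of integrable local functions with the following property. Suppose that $Y$ is a compact subshift and that $|\int\phi\,d\nu'-\int\phi\,d\nu|<\delta$ for all $\phi\in\Phi$ and all invariant measures $\nu'$ on $Y$. Then all ergodic measures on $Y$ are pinched, and
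\[
\beta(Y)\le\Theta(\nu)+\eta\big(1+4\tau h_\sigma(\nu)\big).
\]
\end{lemma}

We say that such a $Y$ is \emph{near} $\nu$. Weights like those in the proof also appear in \cite{To}.

\begin{proof}
Put the rates into $\Phi$, and take $\delta\le\eta/(4\tau)$ so small that the first assertion holds.

Write $\omega\approx_{i,L}\omega'$ if the two points agree on $[-L,0]$ and one of the following holds: $i=u$; or $\Delta_0\le1/L$; or $0<i<u$ and \eqref{strong} holds for $j\le L$. Limits of such pairs as $L\to\infty$ are $\sim_i$-equivalent.

Fix $i\le u$. Choose a positive probability vector $(p_a)_{a\in\cA}$ with $\log p_{\omega_1}$ integrable. Let $q(\omega)$ be the conditional probability of $\cP_{\{1\}}(\omega)$ given $\xi_i(\omega)$, so that $\int-\log q\,d\nu=h_i(\nu)$. By Lusin's theorem there is a compact set $G$ such that:
\begin{itemize}
\item $q|_G$ is continuous, and $\int_{G^c}-\log(\delta p_{\omega_1})\,d\nu<\delta$;
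\item the values of $q$ at mutually equivalent points of $G$ with distinct letters $\omega_1$ sum to at most $1$.
\end{itemize}
Let $q_L(\omega)$ be the maximum of $q$ on $G\cap\cP_{[-L,L]}(\omega)$, or $0$ if this set is empty. For large $L$, the values of $q_L$ at mutually $\approx_{i,L}$-related points with distinct letters $\omega_1$ sum to at most $1+\delta$. Otherwise, since only finitely many letters $\omega_1$ occur in $G$, a limit of counterexamples would contradict the second property of $G$.

Fix $L$ that works for all $i$, and put $\psi_i=-\log(q_L+\delta p_{\omega_1})$. This function is local and integrable, and $\int\psi_i\,d\nu\le h_i(\nu)+\delta$. On every family of points as above, $\sum e^{-\psi_i}\le1+2\delta$. Add the $\psi_i$ and their analogues for reversed time to $\Phi$.

Let $B$ be a ball of radius $e^{-N}$ and $E=Y\cap\pi^{-1}B$. Put $s_0=0$ and $s_i=\lfloor(1-2\eta)N/\chi_i\rfloor$ for $1\le i\le u$. Let $i(k)=i$ for $s_i\le k<s_{i+1}$, and $i(k)=u$ for $s_u\le k<t_u$. We claim that, for large $N$, if $\omega,\omega'\in E$ agree on $[0,k]$ with $L\le k<t_u$, then
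\[
\sigma^k\omega\approx_{i(k),L}\sigma^k\omega' .
\]
We may assume $i=i(k)<u$. If the index $i_{k-L}$ in \eqref{rates} is at most $i$, then $i>0$ and we obtain \eqref{strong} for $j\le L$. If it exceeds $i$, then
\[
\Delta_k\le C\Delta_{k-L}\le Ce^{(1+\eta)\chi_{i+1}k}e^{-N}\le Ce^{-\eta N}\le1/L .
\]
This proves the claim.

Give each block $w=w_0\dots w_{k+1}$ that occurs in $E$ the weight $\max e^{-\psi_{i(k)}(\sigma^k\omega)}$, taken over the points $\omega\in E$ that begin with $w$. By the claim, the weights of the one-letter extensions of a block sum to at most $1+2\delta$. For each block on $[0,t_u]$ that occurs in $E$, multiply the weights of its prefixes with $k\ge L$. These products have total at most $Ce^{2\delta t_u}$. Since $Y$ is near $\nu$, each product is at least $C^{-1}\exp(-\sum_k(h_{i(k)}(\nu)+2\delta))$. So the number of these blocks is at most
\[
C\exp\big(N\Theta^+(\nu)+4\eta Nh_\sigma(\nu)/\chi_u+4\delta t_u\big).
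\]
Multiplying by the corresponding bound in reversed time proves the lemma.
\end{proof}

\subsection{The first horseshoe}\label{s42}
For $v\ne0$ in $\R^d$, let $\type v$ be the least $i$ with $|v_i|=|v|$.

\begin{lemma}\label{cone}
Let $A$ be block diagonal, with the singular values of block $i$ in $[e^{\varphi_i^-},e^{\varphi_i^+}]$, where $\varphi_i^-\ge\varphi_{i+1}^++\theta$. Let $v\neq0$ and $|v'-Av|\le\kappa|v|$, with $\kappa$ small in terms of $\theta$, $\max|\varphi_i^\pm|$ and a given $\eta'>0$. Then $i'=\type v'$ and $i=\type v$ satisfy
\[
i'\le i,\qquad e^{\varphi_i^--\eta'}|v|\le|v'|\le e^{\varphi_{i'}^++\eta'}|v| .
\]
\end{lemma}

\begin{proof}
We have $|v_i'|\ge(e^{\varphi_i^-}-\kappa)|v|$, and $|v_j'|\le(e^{\varphi_j^+}+\kappa)|v|$ for all $j$. In particular $|v_j'|<|v_i'|$ for $j>i$.
\end{proof}

Iterating this lemma gives inequalities of the form \eqref{rates}, with the types as indices. The next lemma is taken from Bochi \cite{Bo}.

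\begin{lemma}\label{norms}
Let $E$ be a continuous invariant bundle over a compact invariant set, and let $m$ be a power of $2$. Put $\varphi^+=\frac1m\log\|Df^m|_E\|$ and $\varphi^-=-\frac1m\log\|(Df^m|_E)^{-1}\|$. Then $E$ has a continuous inner product for which the singular values of $D_xf|_E$ lie in $[e^{\varphi^-(x)},e^{\varphi^+(x)}]$.
\end{lemma}

\begin{proof}
For an inner product $g$, let $g_j=(Df^j)^*g$, and let $g'=g\#g_j$ be the geometric mean. Then $(Df^j)^*g'=g_j\#g_{2j}$. By monotonicity of the mean, $c_-^2g\le g_{2j}\le c_+^2g$ at a point implies $c_-g'\le(Df^j)^*g'\le c_+g'$ there. Apply this successively with $j=m/2,m/4,\dots,1$.
\end{proof}

\begin{lemma}\label{charts}
Assume {\rm(H1)} or {\rm(H2)}, and let $\eta$ be small. There are bounded measurable functions $\varphi_i^\pm$ that satisfy \eqref{order} for some $\theta>0$, have $|\int\varphi_i^\pm d\mu-\lambda_i|<\eta|\lambda_i|/8$, and have the following property. For every $\kappa>0$ there are measurable charts $\Psi_x=\exp_x\circ C_x$ with $\|C_x\|\le\kappa$ such that, for $f_x=\Psi_{fx}^{-1}f\Psi_x$:
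\begin{enumerate}
\item $A_x=D_0f_x$ is block diagonal, with the singular values of block $i$ in the interval $[e^{\varphi_i^-(x)},e^{\varphi_i^+(x)}]$;
\item $\|D_zf_x-A_x\|\le\kappa$ for $|z|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (H1), take constant functions $\varphi_i^\pm$, and rescale the Pesin charts by a small multiple of $q(x)$.

Under (H2), apply Lemma \ref{norms} to each $E_i$ with $m$ large. The resulting functions $\varphi_i^\pm$ have the required integrals, and $\varphi_i^-\ge\varphi_{i+1}^++3\theta$ for some small $\theta>0$. It remains to arrange the signs. Put $b^+=\varphi_u^--\theta$ and $b^-=\varphi_{u+1}^++\theta$. Then $b^-\le b^+$, and we may assume $\int b^-d\mu<0<\int b^+d\mu$. The functions
\[
U(x)=\inf_{n\ge0}\sum_{j=1}^nb^+(f^{-j}x),\qquad V(x)=\inf_{n\ge0}\Big(-\sum_{j=0}^{n-1}b^-(f^jx)\Big)
\]
are non-positive and almost everywhere finite. Their minimum $W$ satisfies
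\[
W(fx)=\min\{U(x)+b^+(x),V(fx)\},\qquad W(x)=\min\{U(x),V(fx)-b^-(x)\}.
\]
Hence $b^-\le W\circ f-W\le b^+$. Let $C_x$ be a small constant times $e^{W(x)}$ times a blockwise isometry for the new inner products. Then (1) holds with $\varphi_i^\pm-(W\circ f-W)$ in place of $\varphi_i^\pm$. These functions satisfy \eqref{order} and have the same integrals. Since $W\circ f-W$ is bounded, (2) follows from the uniform continuity of $Df$.
\end{proof}

\begin{proposition}\label{first}
Assume {\rm(H1)} or {\rm(H2)}. For every small $\eta$ there are a finite alphabet $\cW_0$ and an injective coding $\pi:\cW_0^\Z\to M$ with $R\equiv n_0$ such that:
\begin{enumerate}
\item the constants $n_0(\lambda_i\pm\eta|\lambda_i|/2)$ are rates for $\pi$;
\item $\Lambda_0=\bigcup_{j<n_0}f^j\pi(\cW_0^\Z)$ carries an ergodic measure of dimension at least $\dim\mu-O(\eta)$;
\item $\Lambda_0$ lies in a horseshoe $\Lambda$, both sets are $O(\eta)$-close to $\mu$, and $h_{\rm top}(f|_\Lambda)=h_\mu(f)+O(\eta)$.
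\end{enumerate}
\end{proposition}

\begin{proof}
We use Katok's construction, first with countably many branches.

\emph{Step 1: a coding of $\mu$.} Take $\rho<\eta$ as in the Brin--Katok theorem. Apply Lemma \ref{charts} with $\kappa$ so small that the image of the closed unit ball $\mathbb B$ under each chart has diameter less than $\rho/2$.

Choose $n_1\ge2$ and a compact set $\Gamma\subset\supp\mu$ of positive measure on which the charts vary continuously, such that for all $x\in\Gamma$ and $n\ge n_1$:
\begin{itemize}
\item the average of $\varphi_i^\pm$ over $x,\dots,f^{n-1}x$ is within $\eta|\lambda_i|/4$ of $\lambda_i$;
\item this orbit segment is $\eta$-dense in $\supp\mu$, and its empirical measure is within $\eta$ of $\mu$;
\item $\mu(B_n(x,\rho))\le e^{-n(h_\mu(f)-\eta)}$.
\end{itemize}
Shrink $\Gamma$ around a non-periodic point, so that the first return time $R$ is at least $n_1$ and all the charts at points of $\Gamma$ are as close as we wish to one of them, $\Psi$. We may assume $\Gamma\subset\Psi(\mathbb B)$.

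Since $C_{fx}=D_xf\,C_xA_x^{-1}$, there is $L>1$ such that $\Psi_{f^jx}(\mathbb B)$ contains the ball of radius $C^{-1}L^{-j}$ about $f^jx$ in $M$, for all $x\in\Gamma$ and $j\ge0$. As in \cite{Ma}, cut each set $\{R=n\}$ into at most $Ce^{Cn}$ pieces $\Gamma_a$, with marked points $x_a\in\Gamma_a$, so that $f^j\Gamma_a\subset\Psi_{f^jx_a}(\mathbb B)$ for $0<j<n$. Since $R$ is integrable, the partition $\{\Gamma_a\}_{a\in\cA}$ has finite entropy.

To the letter $a$ attach the charts $\Psi,\Psi_{fx_a},\dots,\Psi_{f^{R(a)-1}x_a}$. A sequence $\omega\in\cA^\Z$ gives a bi-infinite chain of charts. In this chain $f$ is represented by maps $A_j+\phi_j$, where $A_j$ is as in Lemma \ref{charts} and $\phi_j$ has supremum and Lipschitz constant at most $2\kappa$ on $\mathbb B$. Solving for the stable coordinates forwards and the unstable coordinates backwards defines a contraction of $\mathbb B^\Z$. So exactly one orbit stays in the chain. Let $\pi\omega$ be its point at time $0$.

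Apply Lemma \ref{cone} to the difference of two such orbits. It shows that $\pi$ is continuous, and that $(\lambda_i\pm\eta|\lambda_i|/2)R(\omega_0)$ are rates for $\pi$. By uniqueness, $\pi$ sends the itinerary of almost every $x\in\Gamma$ to $x$. Let $\hat\mu$ be the law of the itinerary, and $\bar R=\int R\,d\hat\mu$. Then $\hat\mu$ determines $\mu$, is pinched for $\chi_i=\bar R\lambda_i$, and has $h_\sigma(\hat\mu)=\bar Rh_\mu(f)$.

\emph{Step 2: a finite alphabet.} Take $\Phi$ and $\delta\le\eta$ from Lemma \ref{lower} for $\hat\mu$. Let $[-L',L']$ contain all coordinates on which the functions in $\Phi$ depend. Choose a set $G$ of positive measure, inside one atom of $\cP_{[-L',L']}$, on which the Birkhoff averages of $R$ and of the functions in $\Phi$ converge uniformly.

There are arbitrarily large $k$ with $\hat\mu(G\cap\sigma^{-k}G)\ge\hat\mu(G)^2/2$. On a subset of $G\cap\sigma^{-k}G$ of measure at least $1/(Ck)$, the sum $S_0^kR$ has a constant value $n_0=k(\bar R+o(1))$. By the bound on Bowen balls, the corresponding subset of $\Gamma$ contains $\lceil e^{n_0(h_\mu(f)-2\eta)}\rceil$ points that are $(n_0,\rho)$-separated. Let $\cW_0$ be the set of their itineraries of length $k$. The charts have diameter less than $\rho/2$, so these itineraries are distinct and $\pi$ is injective on $\cW_0^\Z$. Statement (1) is inherited from Step 1.

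Let $Y\subset\cA^\Z$ be the subshift generated by the concatenations. Each window of length $2L'+1$ in a concatenation coincides with the corresponding window of one of the chosen itineraries. So $Y$ is near $\hat\mu$. Lemmas \ref{upper} and \ref{lower} give $\beta(Y)\le\tau h_\sigma(\hat\mu)-\dim\mu+O(\eta)$. Now \eqref{mass}, applied to the measure on $Y$ that comes from the uniform Bernoulli measure on $\cW_0^\Z$, gives (2).

\emph{Step 3: local maximality.} Lemma \ref{cone} also applies to tangent vectors, and the cones $\{\type\le i\}$ are strictly invariant. The cone criterion gives a dominated splitting over $\pi(\cW_0^\Z)$ in which nonzero vectors of $E_i$ always have type $i$. Their growth rate is therefore $\lambda_i+O(\eta)$. This characterizes the splitting, so it extends consistently to $\Lambda_0$. By the choice of $\Gamma$, the set $\Lambda_0$ is $O(\eta)$-close to $\mu$. It is transitive and totally disconnected, with entropy $h_\mu(f)+O(\eta)$.

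We finish by Anosov's argument \cite{An}. A fine clopen partition identifies $\Lambda_0$ with a subshift. Its Markov approximation of high order is an irreducible subshift of finite type, whose points describe pseudo-orbits with small jumps. The shadowing map is injective, because the elements of the partition are a positive distance apart. Its image $\Lambda\supset\Lambda_0$ is hyperbolic and conjugate to a subshift of finite type. It therefore has local product structure, and is a horseshoe. As the order grows, $\Lambda$ and its entropy approach $\Lambda_0$ and its entropy, and the invariant measures of $\Lambda$ accumulate only on those of $\Lambda_0$. The splitting and its growth bounds extend to nearby invariant sets with arbitrarily small loss. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Take $\Lambda$ from Proposition \ref{first}. Only the upper bound remains. Use the inner products of Lemma \ref{norms} with $m$ large. Cover $\Lambda$ by $Ce^{(h_\mu(f)+O(\eta))(j+k)}$ sets $A$ whose iterates from time $-j$ to time $k$ have small diameter. Read $A$ in exponential coordinates at one of its points. By Lemma \ref{cone}, a difference of type $i$ between points of $A$ has size at most $r_i$, where
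\[
r_i=Ce^{-(\lambda_i-O(\eta))k}\quad(i\le u),\qquad r_i=Ce^{(\lambda_i+O(\eta))j}\quad(i>u).
\]

Fix $r=e^{-N}$, replace each $r_i$ by $\max\{r_i,r\}$, and order the results as $r_{(1)}\ge\dots\ge r_{(\ell)}\ge r_{(\ell+1)}=r$. A subset of $A$ whose points are more than $r_{(m+1)}$ apart projects isometrically to the blocks $(1),\dots,(m)$. If its diameter is $O(r_{(m)})$, it has at most $C(r_{(m)}/r_{(m+1)})^{d_{(1)}+\dots+d_{(m)}}$ points. Multiplying these bounds gives $\cN(A,r)\le C\prod_i(r_i/r)^{d_i}$.

Take $k=\lceil N/\lambda_p\rceil$ and $j=\lceil N/|\lambda_{p'}|\rceil$, where $p$ and $p'$ attain the two minima in $\dim_L\mu$. This gives $\udim\Lambda\le\dim_L\mu+O(\eta)$.\qed

\subsection{Sparse systems}
Fix $\cW_0$ and $\pi$ from Proposition \ref{first}. A \emph{system} $\cS$ consists of a set $\cW$ of $\cW_0$-blocks of a common length, regarded as a new alphabet, and sets $F_k\subset\cW^k$, $k\ge2$, of forbidden blocks. The map $\pi$ restricts to an injective coding of $\cW^\Z$ with constant return time $n$, the \emph{duration} of $\cS$. Let $\Omega(\cS)\subset\cW^\Z$ be the subshift defined by the $F_k$, and put
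\[
K(\cS)=\bigcup_{j<n}f^j\pi\Omega(\cS),\qquad h(\cS)=\tfrac1n\log|\cW| .
\]
Every ergodic $f$-invariant measure on $K(\cS)$ is $\bar\nu$ for an ergodic $\nu$ on $\Omega(\cS)$. Its entropy is $h(\nu):=h_\sigma(\nu)/n\le h(\cS)$. A \emph{subsystem} of $\cS$ is a system $\cS'$ whose letters are $\cW$-blocks and for which $\Omega(\cS')\subset\Omega(\cS)$ under the natural identification.

We call $\cS$ \emph{$c$-sparse} if $cn\ge100$ and:
\begin{enumerate}
\item[(S1)] for each $w\in\cW$, at most $|\cW|/100$ letters $w'$ have $ww'\in F_2$ or $w'w\in F_2$;
\item[(S2)] $P(F_k)\le e^{-ckn}$ for $k\ge3$.
\end{enumerate}
By Lemma \ref{avoid}, $\Omega(\cS)$ then carries an ergodic measure with
\begin{equation}\label{mme}
h(\nu)\ge h(\cS)-(\log2)/n .
\end{equation}

The following lemma turns any large set of allowed blocks into a sparse subsystem. It begins with the usual passage to a spread family, as in \cite{ALWZ}.

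\begin{lemma}\label{glue}
Let $\cS$ be $c$-sparse, let $0<\gamma\le c/100$, and suppose $h'=h(\cS)-\gamma>0$. Let $m$ be large, and let $\cB\subset\cW^m$ consist of at least $e^{h'mn}$ allowed blocks. Then there is a $(c/20)$-sparse subsystem $\cS'$ with $|h(\cS')-h'|\le C/m$ whose letters have the form $s\,w_J$ with $w\in\cB$. Here $s\in\cW$ is a fixed letter, and $w_J$ is the restriction of $w$ to a fixed interval $J$ with $|J|\ge(1-2\gamma/c)m$.
\end{lemma}

\begin{proof}
Let $q=|\cW|$ and $\rho=e^{cn/2}/q$. For possibly empty blocks $x,y$ of total length $r\le m$, let $\cB_{x,y}=\{w:xwy\in\cB\}$. Choose $x,y$ that maximize $|\cB_{x,y}|\rho^{-r}$, and put $\cB'=\cB_{x,y}$ and $m'=m-r$. From $q^{m-r}\ge|\cB'|\ge|\cB|\rho^r$ we obtain
\[
r\le2\gamma m/c,\qquad |\cB'|\ge e^{h'm'n}.
\]
By maximality, a uniformly chosen element of $\cB'$ has a given prefix, or a given suffix, of length $j$ with probability at most $\rho^j$.

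Choose $s\in\cW$ and $w_1,w_2,\ldots\in\cB'$ uniformly and independently, and form the word $sw_1sw_2\cdots$. Any forbidden block in it contains a copy of $s$. A given $k$-block occurs at a given position containing a copy of $s$ with probability at most $\rho^kq^{k/m'}$. The second factor accounts for the further copies of $s$. By (S2), for $k\ge3$ and large $m$, a member of $F_k$ occurs at that position with probability at most $e^{-ckn/3}$.

Regard the words $sw$ with $w\in\cB'$ as letters of duration $n'=(m'+1)n$. For $j\ge1$, let $F_j'$ be the set of $j$-blocks of these letters that contain a member of $\bigcup_{k\ge3}F_k$ meeting both their first and their last letter. Add to $F_1'$ every $sw$ such that $sws$ contains a member of $F_2$. Averaging over $s$, and using (S1) and $cn\ge100$, we find
\[
\mathbb E\,P(F_1')\le0.03,\qquad \mathbb E\,P(F_2')\le\sum_{k\ge3}ke^{-ckn/3}\le10^{-7},
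\]
and, for $j\ge3$,
\[
\mathbb E\,P(F_j')\le\sum_{k>(j-2)(m'+1)}ke^{-ckn/3}\le e^{-cjn'/12}.
\]

Choose also a uniformly random subset $\cB''\subset\cB'$ of cardinality $\lceil e^{h'm'n}\rceil$. By Markov's inequality we can fix $s$ and $\cB''$ so that $F_1'$ and $F_2'$ have densities at most $1/10$ and $10^{-5}$ relative to $\cB''$, and $P(F_j')\le e^{-cjn'/13}$ relative to $\cB'$ for all $j\ge3$. Discard from $s\cB''$ the letters in $F_1'$, and those that form a member of $F_2'$ with more than $1/200$ of the letters. More than half of the letters remain.

The remaining letters, with the forbidden sets $F_j'$ for $j\ge2$, form a subsystem that satisfies (S1). For $j\ge3$, the density of $F_j'$ in it is at most $2^je^{\gamma jn'}e^{-cjn'/13}\le e^{-cjn'/20}$.
\end{proof}

\begin{lemma}\label{extract}
Let $\cS$ be $c$-sparse, let $\nu$ be ergodic on $\Omega(\cS)$, and let $\max\{0,h(\cS)-c/100\}<h'<h(\nu)$. There are $(c/20)$-sparse subsystems $\cS'$ of arbitrarily large duration, with $h(\cS')$ arbitrarily close to $h'$, such that all invariant measures on the subshift of $\cW^\Z$ generated by free concatenation of the letters of $\cS'$ lie in a prescribed neighbourhood of $\nu$.
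\end{lemma}

\begin{proof}
Take a set of positive measure on which the Shannon--McMillan--Breiman limit, and the Birkhoff averages of finitely many given local functions, converge uniformly. Apply Lemma \ref{glue} to the $m$-blocks of its points. Their sub-blocks of length at least $m/2$ also have averages close to those of $\nu$.
\end{proof}

\begin{lemma}\label{repinch}
Let $\nu$ be ergodic on $\Omega(\cS)$, and suppose that $\bar\nu$ has a single exponent $\lambda_i'$ on each bundle $E_i$ of $\Lambda_0$. For every $\eta\in(0,1/10)$, the coding of $\cS$ has rates for which $\nu$ is pinched, with $\chi_i=n\lambda_i'$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{norms} to each $E_i$ with $m$ large. The functions $\varphi_i^\pm$ satisfy \eqref{order}, and their $\bar\nu$-integrals are arbitrarily close to $\lambda_i'$. Let $a_i^+$ be a local function slightly larger than $\sum_{j<n}\varphi_i^+\circ f^j\circ\pi$. Let $a_i^-$ be a local function slightly smaller than the corresponding sum for $\varphi_i^-$.

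Suppose that $\omega$ and $\omega'$ agree on $I$. After removing a bounded number of steps at each end of $I$, their orbits are so close that Lemma \ref{cone} applies to their difference in exponential coordinates. Extend the sequence of types constantly over the removed steps. This gives \eqref{rates}, since $f$ is bi-Lipschitz.
\end{proof}

\subsection{The inductive step}
Fix $t>0$. Let $\cE(\cS)$ be the set of ergodic $f$-invariant measures on $K(\cS)$ of dimension greater than $t$. Let $h_*(\cS)$ be the infimum of their entropies. We call $\cS$ \emph{$c$-admissible} if it is $c$-sparse, $\cE(\cS)\neq\emptyset$, and $h_*(\cS)>h(\cS)-c/200$.

\begin{proposition}\label{step}
Given $c>0$ and $\eps\in(0,1)$, there is $\gamma_0>0$, depending only on $f,\mu,t,c,\eps$, with the following property. Let $\cS$ be $c$-admissible, and let $0<\eta\le\gamma\le\gamma_0$. Let $\nu$ be ergodic on $\Omega(\cS)$, with
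\[
\dim\nu>t,\qquad h(\nu)<h_*(\cS)+\gamma .
\]
Suppose that $\nu$ is pinched with parameter $\eta$, for some rates and numbers $\chi_i=n\lambda_i'$ with $|\lambda_i'-\lambda_i|\le|\lambda_i|/2$. Then there is a $1000\gamma$-sparse subsystem $\cS'$ such that:
\begin{enumerate}
\item $h(\cS')\le h(\nu)$, and $\Omega(\cS')$ carries an ergodic measure $\nu'$ with $h(\nu')\ge h(\nu)-2\eta$;
\item for every ergodic $\nu'$ on $\Omega(\cS')$, the measure $\bar\nu'$ is within $\gamma$ of $\bar\nu$, and
\[
\dim\nu'\ge\dim\nu-C_0\big(\eta+h(\nu)-h(\nu')\big);
\]
\item $K(\cS')$ satisfies \eqref{qA} with $s=t$, the given $\eps$, and some $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=n\tau$, which lies between two positive constants depending only on $\mu$. Lemma \ref{upper} gives $h(\nu)>t/T$. By Lemma \ref{extract} there is a $(c/20)$-sparse subsystem $\cS_1$, with alphabet $\cW_1$ and duration $n_1\ge1/\eta$, such that:
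\begin{itemize}
\item $h_1=h(\cS_1)$ lies in $[h(\nu)-\eta,h(\nu)]$;
\item the subshift $Y$ generated by $\cW_1$ is near $\nu$;
\item all invariant measures on $K(\cS_1)$ are within $\gamma$ of $\bar\nu$.
\end{itemize}
Lemmas \ref{upper} and \ref{lower} give $\beta(Y)\le Th(\nu)-\dim\nu+O(\eta)$. By \eqref{mass}, statement (2) holds for every subsystem of $\cS_1$.

From now on we use the coding of $X_1=\cW_1^\Z$. Its rates are sums of the given rates, and the $\chi_i$ are multiplied by $n_1/n$. The windows $I_N$ change only by a bounded number of letters. Every ergodic measure on $X_1$ is pinched, so there are no exceptional points at large scales. Moreover, for a suitable $C_0$,
\begin{equation}\label{b}
\beta_N(X_1)\le Ce^{bN}\quad\text{for all }N,\qquad\text{where } b=Th_1-t+C_0\eta .
\end{equation}

For each $w\in\cW_1^{I_N}$, choose a point $x_w$ in the image of its cylinder. An $N$-cell is \emph{heavy} if it contains $x_w$ for at least $e^{(b-\eps)N}$ blocks $w$. A block $w$ is \emph{light} if it is allowed in $\cS_1$ and $x_w$ does not lie in a heavy cell. Put $\gamma_1=3000\gamma$.

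\begin{claim}
For all large $N$, the light blocks have probability at most $e^{-\gamma_1|I_N|n_1}$.
\end{claim}

Suppose that this fails for an arbitrarily large $N$, and put $m=|I_N|$. Apply Lemma \ref{glue} to $\cS_1$ and the light blocks, with $\gamma_1$ in place of $\gamma$. The interval $J\subset I_N$ omits $r\le40\gamma_1m/c$ positions. Let $\eps'=\eps/C_1$, where the large constant $C_1$ depends only on $f$ and $\mu$ and is chosen below. For small $\gamma_0$ we have $r\le\eps'm$.

By \eqref{mme}, the resulting subsystem yields an ergodic measure $\nu'$ on $\Omega(\cS_1)$ with
\[
h(\nu')=h_1-\gamma_1+o(1),\qquad \nu'=\frac1{|J|+1}\sum_{j=0}^{|J|}\sigma^j_*\nu_* ,
\]
where $\nu_*$-almost every sequence agrees on $J$ with a light block. Here $o(1)$ refers to $N\to\infty$.

We estimate the conditional entropy of $\cP_{I_N}$ given $\cZ_N$ under each $\sigma_*^j\nu_*$. By \eqref{b}, it is always at most $bN+C$. Now let $0\le j\le\eps'm$, and let $\sigma^{-j}\omega$ agree on $J$ with a light block $w$. As in \eqref{diam},
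\[
|\pi\sigma^{-j}\omega-x_w|\le Ce^{-N+C_0rn_1}.
\]
Since $f^{-1}$ is Lipschitz, the cell of $\pi\omega$ confines $x_w$ to at most $Ce^{C_0(r+j)n_1}$ cells. Each of them accounts for fewer than $e^{(b-\eps)N}$ light blocks. Once $w$ is known, at most $r+j$ letters of $\omega$ in $I_N$ remain to be specified, which leaves at most $e^{C_0(r+j)n_1}$ possibilities. We have $(r+j)n_1\le2\eps'TN+C$. So, if $C_1$ is large, the conditional entropy for these $j$ is at most $(b-\eps/2)N+C$.

These $j$ make up a proportion at least $\eps'/2$ of all values. Hence
\[
H_{\nu'}(\cP_{I_N}|\cZ_N)\le\log(m+1)+(b-\eps\eps'/4)N+C .
\]
The constant in \eqref{onescale} is independent of the measure, and $p_N(\nu')=0$. It follows that
\[
\Theta(\nu')\le b-\eps\eps'/4+o(1).
\]

Apply Lemma \ref{extract} to $\cS_1$ and $\nu'$ with $h'=h_1-2\gamma_1$, choosing the generated subshift near $\nu'$. By \eqref{mme}, Lemma \ref{lower} and \eqref{mass}, we obtain an ergodic measure $\nu''$ on $\Omega(\cS_1)$ with $|h(\nu'')-(h_1-2\gamma_1)|\le\gamma$ and
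\[
\dim\nu''\ge Th(\nu'')-\Theta(\nu')-O(\eta)\ge t+\eps\eps'/4-O(\gamma)-o(1).
\]
For small $\gamma_0$ and large $N$ this exceeds $t$, so $\bar\nu''\in\cE(\cS)$. But $h(\nu'')<h(\nu)-\gamma<h_*(\cS)$. This contradiction proves the claim.

Let $\cS'$ be obtained from $\cS_1$ by also forbidding the light blocks at all scales $N\ge N_0$. Only boundedly many $N$ have the same $|I_N|$. So, by the claim, $\cS'$ is $1000\gamma$-sparse when $N_0$ is large. Statement (1) follows from \eqref{mme}.

For (3), let $N'\ge\max\{N,N_0\}$, and let $B$ be a ball of radius $e^{-N}$. Every point of $B\cap\pi\Omega(\cS')$ lies within $Ce^{-N'}$ of a heavy $N'$-cell. These cells lie in a ball of radius $Ce^{-N}$. By \eqref{b}, that ball contains $x_w$ for at most $Ce^{bN+Th_1(N'-N)}$ blocks $w\in\cW_1^{I_{N'}}$. So the number of these cells is at most
\[
Ce^{bN+Th_1(N'-N)-(b-\eps)N'}\le Ce^{t(N'-N)+\eps N'} .
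\]
This is \eqref{qA} for $\pi\Omega(\cS')$. The set $K(\cS')$ is a finite union of bi-Lipschitz images of that set.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}
Let $t<\dim\mu$, and let $\cS_0$ be the system with alphabet $\cW_0$ and no forbidden blocks. If the parameter $\eta$ in Proposition \ref{first} is small, then $\cE(\cS_0)\ne\emptyset$. Hence $\cS_0$ is $c_0$-admissible for $c_0=200(h_{\rm top}(f)+1)$.

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $t<\dim\mu$ and $\eps<1$. Take $\gamma$ much smaller than $\eps$ and at most the number $\gamma_0$ given by Proposition \ref{step} for $c_0$ and $\eps/2$. Construct $\cS_0$ with a small $\eta\le\gamma$. By Proposition \ref{first}(1), every ergodic measure on $\Omega(\cS_0)$ is pinched. So Proposition \ref{step} applies to a measure $\nu$ of almost least entropy among those of dimension greater than $t$.

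Let $K$ be the support of $\bar\nu'$, where $\nu'$ is the measure in (1). Then $\dim_HK\ge t-O(\eta)$ by (2), and $\udim K\le t+\eps/2$ by (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{first} gives a horseshoe $\Lambda$ that is $\eps$-close to $\mu$ and carries ergodic measures of dimension greater than $t$. Among these choose $\mu'$ with the largest number $\ell'$ of distinct exponents. It has positive entropy, since zero entropy on a horseshoe implies zero dimension.

Construct $\cS_0$ as above, for $\mu'$ in place of $\mu$. For small $\eta$, local maximality gives $K(\cS_0)\subset\Lambda$. The set $K(\cS_0)$ has a dominated splitting into $\ell'$ bundles. By the choice of $\mu'$, every measure in $\cE(\cS_0)$ has a single exponent on each of them. So Lemma \ref{repinch} applies to all these measures. From here on the constants depend on $\mu'$.

Suppose that $\cS_j$ is a $c_j$-admissible subsystem of $\cS_0$. Put $\eps_j=2^{-j-1}$, and choose $\gamma_j\le\eps_j$ below the bound of Proposition \ref{step}. Choose $\nu_j$ with $\dim\nu_j>t$ and $h(\nu_j)<h_*(\cS_j)+\gamma_j$. Then choose $\eta_j\le\gamma_j$ with $3C_0\eta_j<\dim\nu_j-t$, where $C_0$ is the constant in (2).

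Lemma \ref{repinch} and Proposition \ref{step} give a subsystem $\cS_{j+1}$ that is $c_{j+1}$-sparse, with $c_{j+1}=1000\gamma_j$. By (1) and (2), $\cE(\cS_{j+1})\ne\emptyset$. Also
\[
h_*(\cS_{j+1})\ge h_*(\cS_j)>h(\nu_j)-\gamma_j\ge h(\cS_{j+1})-\gamma_j .
\]
So $\cS_{j+1}$ is $c_{j+1}$-admissible, and the induction continues.

By (2), the compact invariant set $\bigcap_jK(\cS_j)$ carries a unique invariant measure $\nu_\infty$, and $\bar\nu_j\to\nu_\infty$. Entropy is upper semicontinuous on $\Lambda$, and $h_*(\cS_j)$ is non-decreasing in $j$. Hence
\[
h_{\nu_\infty}(f)\ge h_*(\cS_j)>h(\nu_j)-\gamma_j\quad\text{for every }j.
\]
Now (2) gives $\dim\nu_\infty\ge t-2C_0\gamma_j$ for every $j$, so $\dim\nu_\infty\ge t$.

Let $K=\supp\nu_\infty$. It is minimal and uniquely ergodic. By (3), it satisfies \eqref{qA} with $s=t$ for every $\eps_j$. Therefore
\[
t\le\dim\nu_\infty\le\dim_HK\le\ldim K\le\udim K\le\dim_{qA}K\le t .\qedhere
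\]
\end{proof}

\subsection{Proof of Proposition \ref{D}}
Put $h_0=\log2$ and $\delta=h_0/200$. Let $g$ be a smooth diffeomorphism of $S^2$ with an affine horseshoe, identified with $\{0,1\}^\Z$, that has expansion $e^4$ and contraction $e^{-2}$.

Enumerate its irreducible subshifts of finite type of entropy greater than $h_0/2$ as $X_1,X_2,\dots$. For each $j$, choose a set $\cW_j$ of $2^{n_j/20}$ words of length $n_j$ that can be freely concatenated in $X_j$. Take $n_1$ large and $n_{j+1}\ge2^{n_j}$. For $w\in\cW_j$, choose $\theta_w\in[0,e^{-n_j^2}]$ uniformly and independently. Put
\[
\phi=\sum_j\sum_{w\in\cW_j}\theta_w1_{[w]},
\]
where $[w]$ is the cylinder of sequences with $\omega_{[0,n_j)}=w$. These cylinders are at least $C^{-1}e^{-4n_j}$ apart. So the $j$-th term has a smooth extension with $C^r$ norm at most $C_re^{4rn_j-n_j^2}$ for every $r$, and $\phi$ extends to a small $C^\infty$ function on $S^2$.

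Let $f(z,y)=(g(z),\psi(y)-\phi(z))$, where $\psi$ is a circle diffeomorphism with $\psi(y)=e^2y$ near $0$. The graph of
\[
y(\omega)=\sum_{k\ge0}e^{-2(k+1)}\phi(\sigma^k\omega)
\]
is a horseshoe $\Lambda$. Each horseshoe in $\Lambda$ is the part $\Lambda_X$ lying over an irreducible subshift of finite type $X$. Write $h(X)$ for its entropy. A point of $\Lambda$ is determined up to $Ce^{-4m}$ by $\omega_{[-2m,m)}$ together with the occurrences, starting in $[0,2m)$, of words in the sets $\cW_j$ with $n_j\le m^{2/3}$.

\emph{Hausdorff dimension.} We choose scales depending on the point, as for self-affine carpets \cite{KP}. For $m$ in the range $[n_j^{3/2},n_{j+1}^{3/2})$, let $U$ be the union of the occurrences in $\omega_{[0,\infty)}$ of words from $\cW_1\cup\dots\cup\cW_j$. Put $u(m)=|U\cap[0,m)|$. For large $j$, some $m$ in this range satisfies
\[
u(2m)\le4u(m)+\delta m .
\]
Otherwise $u(m)/m$ would more than double each time $m$ doubles, starting from at least $\delta/2$, and would exceed $1$.

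For such $m$, choose among the occurrences that start in $[0,2m)$ a subfamily with the same union that covers each position at most twice. There are at most $e^{\delta m}$ choices for its intervals, if $n_1$ is large. There are at most $2^{(u(2m)+m^{2/3})/10}$ choices for its words, and $2^{m-u(m)}$ for the other letters in $[0,m)$. In total there are at most $e^{(h_0+2\delta)m}$ possibilities. They determine $\omega_{[0,m)}$ and all the relevant occurrences. Including the past, each point of $\Lambda_X$ lies, for infinitely many $m$, in one of $Ce^{(2h(X)+h_0+2\delta)m}$ balls of radius $Ce^{-4m}$. Thus
\begin{equation}\label{exH}
4\dim_H\Lambda_X\le2h(X)+h_0+2\delta .
\end{equation}
Projecting $\mu$ to $S^2$ for the lower bound, we get $3h_0\le4\dim\mu\le3h_0+2\delta$.

\emph{Box dimension.} We use transversality, as in \cite{Fa}. Let $X=X_j$ and $\rho=h_0/20$. For each block $v$ of $X$ on $[-2m,m)$, fix a past and a connecting word of bounded length, and continue with independent uniform words from $\cW_j$. Let $Q_v$ be the probability that two independent continuations $\omega,\omega'$ satisfy $|y(\omega)-y(\omega')|\le e^{-4m}$.

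Suppose that the first different $\cW_j$-words $w\ne w'$ start at position $p$. Then $y(\omega)-y(\omega')$ is affine in $\theta_w$. Its slope is $\sum_k\epsilon_ke^{-2(k+1)}$ with $\epsilon_k\in\{0,\pm1\}$ and $\epsilon_p=1$, so it has modulus at least $e^{-2(p+1)}/2$. Averaging over the parameters gives
\[
\mathbb E\,Q_v\le C_j\sum_{p\ge m}e^{-\rho(p-m)}\min\{1,e^{2p-4m}\}\le C_j'e^{-\rho m}.
\]
By the Borel--Cantelli lemma we can fix the parameters so that, for every $j$ and all large $m$, at least half of the blocks $v$ have $Q_v\le m^2e^{-\rho m}$. Covering the $y$-values over such a block requires at least $1/Q_v$ intervals of length $e^{-4m}$. Distinct blocks $v$ are $C^{-1}e^{-4m}$ apart in $S^2$. Hence
\begin{equation}\label{exB}
4\,\ldim\Lambda_X\ge3h(X)+h_0/20\quad\text{whenever }h(X)>h_0/2 .
\end{equation}

Take $c=\delta/4$. If $\dim_H\Lambda_X>\dim\mu-c$, then \eqref{exH} gives $h(X)>h_0-3\delta/2$. Now \eqref{exB} gives $4\,\ldim\Lambda_X>3h_0+5\delta>4(\dim\mu+c)$.\qed

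\end{document}
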